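# Wedge regions of nets of standard subspaces for simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple Lie group with an Euler element. We determine the open subsets of homogeneous spaces of $G$, with connected inverse image in $G$, which are wedge regions of Reeh–Schlieder and Bisognano–Wichmann nets in every antiunitary representation. They are characterized by a linear Riemann–Hilbert problem in the Lie algebra. If $G$ is not hermitian, then a wedge region for one non-trivial irreducible representation is a wedge region for all representations.

For the Lorentz groups, the condition says that a family of de Sitter wedges has a common point. For $\mathrm{SL}_n(\mathbb R)$, we find families of standard subspaces whose intersection is standard in every representation, although the corresponding wedges have no common point.

## 1 Introduction

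We study the following classification problem. Let $\mathfrak g$ be a simple real Lie algebra with 1-connected group $G$. Let $h\in\mathfrak g$ be an *Euler element*, so that $\mathfrak g=\mathfrak g_{-1}(h)\oplus\mathfrak g_0(h)\oplus\mathfrak g_1(h)$ and $h\ne0$. The involution $\tau=e^{\pi i\operatorname{ad}h}$ integrates to $G$. An antiunitary representation $(U,\mathcal H)$ of $G\rtimes\{1,\tau\}$ then defines a standard subspace
$$\mathtt V:=\operatorname{Fix}(J\Delta^{1/2}),\qquad J:=U(\tau),\qquad \Delta:=e^{2\pi i\partial U(h)}.$$
Let $q:G\to M=G/L$ be a homogeneous space. An open subset $W\subset M$ is a *wedge region for $U$* if there are closed real subspaces $\mathsf H(\mathcal O)\subset\mathcal H$, indexed by the open subsets of $M$, such that:

- (Iso) $\mathsf H(\mathcal O_1)\subset\mathsf H(\mathcal O_2)$ for $\mathcal O_1\subset\mathcal O_2$.
- (Cov) $U(g)\mathsf H(\mathcal O)=\mathsf H(g\mathcal O)$ for $g\in G$.
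- (RS) $\mathsf H(\mathcal O)$ is cyclic, i.e. has dense complex span, for $\mathcal O\neq\emptyset$.
- (BW) $\mathsf H(W)=\mathtt V$.

The problem is to find all wedge regions. Throughout, $W$ is non-empty, open and $\exp(\mathbb Rh)$-invariant, and $W^G:=q^{-1}(W)$ is connected. The last condition holds if $W$ and $L$ are connected.

These axioms are the one-particle form of those for Haag–Kastler nets, and second quantization turns $\mathsf H$ into a net of von Neumann algebras. Following [BGL02], one builds such nets from the translates $U(g)\mathtt V$, so one has to understand their inclusions and their intersections.

The inclusions are governed by the positive cone $C_U:=\{x\in\mathfrak g:-i\partial U(x)\ge0\}$. The Lie wedge of $\{g:U(g)\mathtt V\subset\mathtt V\}$ was computed in terms of $C_U$ in [Ne19], and Oeh [Oeh20] determined the 3-gradings of admissible Lie algebras which arise in this way.

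Less is known about the intersections. Morinelli and Neeb showed that cyclicity of intersections over an identity neighborhood forces $h$ to be an Euler element [MN24]. Nets exist on non-compactly causal symmetric spaces [FNO23, MN24, Si24]; their construction rests on the crown domain and the Krötz–Stanton theorem [KS04]. Beltiţă and Neeb [BN25] axiomatized this construction. Which homogeneous spaces and which regions can occur is asked in [Ne25, (Q2), (Q3)].

We answer this in terms of the open connected subset
$$\Omega_W:=\{\operatorname{Ad}(a)^{-1}h:a\in W^G\}\quad\text{of}\quad\mathcal O_h:=\operatorname{Ad}(G)h.$$

**Definition 1.1.** An open connected subset $\Omega\subset\mathcal O_h$ is *unobstructed* if the following holds for all smooth maps $\theta:\mathbb T\to(0,\pi)$ and $x:\mathbb T\to\Omega$. The only continuous map $f:\overline{\mathbb D}\to\mathfrak g_{\mathbb C}$ which is holomorphic on $\mathbb D$ and satisfies
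$$f(0)=0,\qquad e^{i\theta(t)\operatorname{ad}x(t)}f(t)\in\mathfrak g\quad(t\in\mathbb T)\tag{1}$$
is $f=0$.

Our main result, the Wedge Region Theorem 3.6, says that **$W$ is a wedge region for all antiunitary representations if and only if $\Omega_W$ is unobstructed.** If $\mathfrak g$ is not hermitian, this is also equivalent to $W$ being a wedge region for a single non-trivial irreducible representation.

The paper has two main sections. In Section 2, we attach to an unobstructed set an invariant Stein domain in $G_{\mathbb C}$, which replaces the crown. Every unitary representation has equivariant holomorphic maps of moderate growth on its universal covering. In Section 3, the boundary values of these maps give the nets, and a Hardy space argument gives the converse. We then evaluate the criterion. For the Lorentz groups, every wedge region lies in a pullback of the de Sitter wedge (Theorem 3.9). For $\mathrm{SL}_n(\mathbb R)$, the analogous statement is false (Theorem 3.10). The main results quoted from the literature are stated in Appendix A.

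### Notation

- $G_{\mathbb C}$ is the 1-connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and $g\mapsto\bar g$ is its conjugation. The fixed group $G_{\mathbb R}$ is connected and is covered by $G$.
- We fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The compact real form $G_u$ has Lie algebra $\mathfrak k+i\mathfrak p$, and $B_r\subset\mathfrak g_{\mathbb C}$ is the open $r$-ball of a $G_u$-invariant hermitian norm.
- $\mathbb D$ is the unit disc, $\mathbb T$ its boundary with normalized measure, and $\mathcal S_\pi:=\{0<\operatorname{Im}z<\pi\}$.
- A *loop* is a smooth map on $\mathbb T$. A *disc* is a smooth map on $\overline{\mathbb D}$ which is holomorphic on $\mathbb D$.
- We abbreviate plurisubharmonic by psh.

## 2 Loops and invariant domains

This section concerns the complex geometry of $G_{\mathbb C}$. We enlarge the set of all $\exp(i\theta x)$, $x\in\Omega$, until it is closed under filling in discs, and then solve a $\bar\partial$-problem on the resulting domain.

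### 2.1 Factorizable loops

Let $p(g):=\bar g^{-1}g$ and $Y:=p(G_{\mathbb C})\cong G_{\mathbb R}\backslash G_{\mathbb C}$. The right action on $Y$ is $y\cdot k:=\bar k^{-1}yk$. We identify $T_{p(g)}Y$ with $\mathfrak g$ by means of the curves $p(\exp(isX)g)$.

**Definition 2.1.** A loop $y$ in $Y$ is *factorizable* if $y=p\circ g|_{\mathbb T}$ for a disc $g$ in $G_{\mathbb C}$. Its *center* is $\operatorname{cen}(y):=p(g(0))$.

A disc with real boundary values is constant. Hence $g$ is unique up to a constant left factor in $G_{\mathbb R}$, and the center is well defined. If $k$ is a disc, then $y\cdot k$ is factorizable if and only if $y$ is.

**Lemma 2.2.**

(a) *A loop $y$ is factorizable if and only if the only continuous $f:\overline{\mathbb D}\to\mathfrak g_{\mathbb C}$ which is holomorphic on $\mathbb D$, with $f(0)=0$ and $\operatorname{Ad}(y)f=\bar f$ on $\mathbb T$, is $f=0$.*

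(b) *The factorizable loops are open and dense. For these loops, $y=\operatorname{cen}(y)\cdot k$ with a disc $k$ which satisfies $k(0)=e$ and depends smoothly on $y$.*

(c) *In the identifications given by $g$, the differential of $\operatorname{cen}$ at $p\circ g$ is $X\mapsto\int_{\mathbb T}X(t)\,dt$.*

*Proof.* (a) If $y=p\circ g$, then $\operatorname{Ad}(g)f$ is holomorphic and real on $\mathbb T$, hence zero.

Conversely, write $y=g_-^{-1}\lambda g_+$ as in Theorem A.1. Suppose that $\lambda$ is trivial. Then $\bar yy=e$ gives $\bar g_+g_-^{-1}=\bar g_-g_+^{-1}$, so both sides equal a constant $y_0$. Thus $y=y_0\cdot g_+$ with $y_0\in Y$, and $y$ is factorizable.

Suppose that $\lambda$ is non-trivial. A non-zero element of the coroot lattice is not minuscule, so there is a root vector $E$ with $\operatorname{Ad}(\lambda(t))E=t^{-m}E$ and $m\ge2$. Put $f(z):=z\operatorname{Ad}(g_+(z))^{-1}E$. Then $f^\sharp:=\overline{\operatorname{Ad}(y)f}$ also extends to a disc vanishing at $0$. As $\sharp$ is an antilinear involution, one of $f+f^\sharp$ and $i(f-f^\sharp)$ is a non-zero solution.

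(b) Openness and smoothness follow from Theorem A.1. For density, lift $y$ to a loop $g$ in $G_{\mathbb C}$. In the holomorphic chart $Z\mapsto\bar g^{-1}\exp(iZ)g$ of the loop group, real $Z$ give loops in $Y$. A non-zero holomorphic function cannot vanish for all small real $Z$.

(c) If $g_s$ is a family of discs and $F:=(\partial_sg_s)g_s^{-1}$, then $\operatorname{Im}F(0)=\int_{\mathbb T}\operatorname{Im}F$. ∎

By (a), $\Omega$ is unobstructed if and only if all loops $\exp(2i\theta(t)x(t))$ as in Definition 1.1 are factorizable.

**Lemma 2.3.** *Every non-factorizable loop $y$ belongs to a smooth family $(y_s)_{s\in\mathbb R^d}$, $y_0=y$, with the following property. If $B$ is a small closed ball around $0$, then every continuous family $(y_s')_{s\in B}$ which is sufficiently $C^1$-close to $(y_s)_{s\in B}$ contains a non-factorizable loop.*

*Proof.* We work with loops of Sobolev class $H^1$. Let $H^1_+$ be the space of $\mathfrak g_{\mathbb C}$-valued loops which extend holomorphically to $\mathbb D$, and lift $y$ to a loop $g$. The differential of $Z\mapsto y\cdot\exp Z$ on $H^1_+$ is the Riemann–Hilbert operator $Z\mapsto\operatorname{Im}(\operatorname{Ad}(g)Z)$, which is Fredholm. Choose $(y_s)$ so that its tangent space is a complement of the range.

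With $Z$ restricted to a complement of the kernel, $(Z,s)\mapsto y_s\cdot\exp Z$ is a local diffeomorphism. Let $\sigma$ be the $s$-component of its inverse. The map $s\mapsto\sigma(y_s')$ is close to the identity of $B$, so it has a zero by Brouwer's theorem. There we have $y_s'=y\cdot\exp Z$. Now apply Lemma 2.2(a), replacing a solution $f$ for $y$ by $e^{-\operatorname{ad}Z}f$. ∎

### 2.2 Gluing discs

The substitution $w=t^N$ below is the device of Poletsky [Po93] and of Bu and Schachermayer [BS92]. We combine it with the following operation.

**Remark 2.4.** (Insertion) Let $y$ be a loop, and let $\beta=y(t_0)\cdot m$, where $m$ is a disc with $m(1)=e$. Let $\mu$ be an automorphism of $\mathbb D$ which maps the complement of a very short arc around $t_0$ into a very short arc around $1$. Then $y\cdot(m\circ\mu)$ is uniformly close to a reparametrization of the path obtained by inserting $\beta$ into $y$ at $t_0$. Moreover, $m(\mu(0))$ is close to $e$.

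**Lemma 2.5.** (Gluing Lemma) *Let $\Sigma$ be a manifold with a smooth map to $Y$ under which all loops in $\Sigma$ become factorizable. Let $\mathcal L$ be a connected open set of loops in $\Sigma$ on which $\operatorname{cen}$ is a submersion. Then every loop in the connected open set $\operatorname{cen}(\mathcal L)$ is factorizable.*

*Proof.* We omit the map $\Sigma\to Y$ from the notation. Suppose that $y$ is a non-factorizable loop in $\operatorname{cen}(\mathcal L)$.

**Step 1:** Subdivide $\mathbb T$ at points $t_j$ so that $y$ lifts to $\mathcal L$ over each arc. Join the two lifts of $y(t_j)$ by a path in $\mathcal L$. The centers of this path form a closed path $\beta_j$ based at $y(t_j)$. Altogether we obtain a closed path $\Lambda$ in $\mathcal L$, which we may take to be smooth.

By the implicit function theorem, $\operatorname{cen}$ has local sections through the points $\Lambda(u)$ which depend smoothly on $u$. Hence every smooth family of loops which is uniformly close to a reparametrization of $\operatorname{cen}\circ\Lambda$ has a smooth lift to $\mathcal L$.

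By Lemma 2.2(b), we can approximate each $\beta_j$ by a factorizable loop with the same base point. We insert these loops by Remark 2.4. This multiplies $y$ by a disc, so the new loop, again called $y$, is still not factorizable. Now the family $(y_s)_{s\in B}$ of Lemma 2.3 lifts to $\mathcal L$ if $B$ is small. This gives loops
$$\ell_{s,t}(w)=y_s(t)\cdot k_{s,t}(w)\quad(w\in\mathbb T)$$
in $\Sigma$, where the discs $k_{s,t}$ satisfy $k_{s,t}(0)=e$ and depend smoothly on $(s,t)$.

**Step 2:** For $N\in\mathbb N$, the loop $t\mapsto\ell_{s,t}(t^N)$ lies in $\Sigma$, hence is factorizable. Taking successive quotients of the maps $k_{s,t}(jw/r)$ for large $r$, we write
$$k_{s,t}(w)=\prod_{j=1}^r\exp Z_j(s,t,w),\qquad Z_j=\sum_{n\in\mathbb Z,\ l\ge1}a_{j,n,l}(s)\,t^nw^l,$$
with rapidly decreasing coefficients. Negative frequencies of $Z_j(s,t,t^N)$ only come from terms with $n<-N$. Their sum is therefore $O(N^{-\infty})$ in $C^1$.

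Deleting them yields discs $\tilde k_{s,N}$ with $k_{s,t}(t^N)\tilde k_{s,N}(t)^{-1}\to e$ in $C^1$, uniformly in $s$. So the factorizable loops $\ell_{s,t}(t^N)\cdot\tilde k_{s,N}(t)^{-1}$ converge to $y_s$. This contradicts Lemma 2.3. ∎

### 2.3 The domain of an unobstructed set

For the rest of Section 2, let $\Omega$ be non-empty and unobstructed. For an open left $G_{\mathbb R}$-invariant set $\Xi\subset G_{\mathbb C}$, put
$$\delta(g):=\sup\{r\le r_0:g\exp(B_r)\subset\Xi\},$$
where $r_0\le1$ is below the injectivity radius of $\exp$. This function is continuous and invariant.

**Proposition 2.6.** *There is a connected open set $\mathcal Y\subset Y$ such that, for $\Xi:=p^{-1}(\mathcal Y)$, the following holds:*

(a) *Every loop in $\mathcal Y$ is factorizable, and every disc with boundary in $\Xi$ lies in $\Xi$.*

(b) *$\exp(zx)\in\Xi$ for $z\in\mathcal S_\pi$ and $x\in\Omega$. Moreover, $\delta(\exp i\theta x)\ge c\sin\theta$ for $0<\theta<\pi$, where $c>0$ is locally uniform in $x$.*

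(c) *$G$ acts freely on the universal covering $\tilde\Xi$, with quotient $\mathcal Y$. The map $(z,x)\mapsto\exp(zx)$ has a lift $\varepsilon:\mathcal S_\pi\times\Omega\to\tilde\Xi$.*

*Proof.* **Step 1:** Map $\Sigma:=(0,\pi)\times\Omega$ to $Y$ by $(\theta,x)\mapsto\exp(2i\theta x)$. Let $\mathcal L$ be the open set of contractible loops $(\theta,x)$ for which the elements $x(t)$ have trivial common centralizer in $\mathfrak g$.

This condition already holds on a proper subarc. Two loops in $\mathcal L$ can therefore be deformed so that they have the same base point and are constant on complementary half circles. Each can then be deformed within $\mathcal L$ into their concatenation. Thus $\mathcal L$ is connected.

Let $g$ be a disc factorizing such a loop, and write $g(t)=u(t)\exp(i\theta(t)x(t))$ with $u(t)\in G_{\mathbb R}$. Vary $x(t)$ to $e^{s\operatorname{ad}Z(t)}x(t)$, where $Z$ is a loop in $\mathfrak g$. Since $\operatorname{Im}(Z-e^{i\theta\operatorname{ad}x}Z)=-\sin\theta\,[x,Z]$, the derivative of the center is
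$$-\int_{\mathbb T}\sin\theta(t)\,\operatorname{Ad}(u(t))[x(t),Z(t)]\,dt.\tag{2}$$
Let $X\in\mathfrak g$ be orthogonal to all these vectors for the Killing form. Then $\operatorname{Ad}(u(t))^{-1}X$ commutes with $x(t)$, so it equals $\operatorname{Ad}(g(t))^{-1}X$. This function is holomorphic and real on $\mathbb T$, hence constant. It commutes with all $x(t)$, so $X=0$.

Thus $\operatorname{cen}$ is a submersion on $\mathcal L$. By Lemma 2.5, all loops in $\mathcal Y_0:=\operatorname{cen}(\mathcal L)$ are factorizable.

**Step 2:** Fix $x\in\Omega$. Let $Z_0$ be a small loop of mean zero whose values span $\mathfrak g_1(x)$, and put $x_0(t):=e^{\operatorname{ad}Z_0(t)}x=x-Z_0(t)$. The common centralizer of these elements is $\{X\in\mathfrak g_0(x):[X,\mathfrak g_1(x)]=0\}$. This is a proper ideal, hence zero.

For constant $\theta$, we have $\exp(i\theta x_0)=\exp((1-e^{i\theta})Z_0)\exp(i\theta x)$. Let $\tilde Z$ be the disc in $\mathfrak g_1(x)_{\mathbb C}$ with $\tilde Z(0)=0$ and $\operatorname{Im}\tilde Z=-Z_0$ on $\mathbb T$. Then $\exp(\sin\theta\,\tilde Z)\exp(i\theta x)$ factorizes the loop $(\theta,x_0)$. So its center is $\exp(2i\theta x)$.

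Vary $x_0$ as in Step 1, with finitely many real parameters $s$. For small $s$, the center is $p(\exp(i\Theta(\theta,s))\exp(i\theta x))$, where $\Theta$ is $\mathfrak g$-valued and smooth for $\theta\in[0,\pi]$. It vanishes for $s=0$. It also vanishes for $\theta\in\{0,\pi\}$, where the loops in $Y$ are constant. Hence $\Theta/\sin\theta$ is smooth.

The argument following (2) applies to (2) divided by $\sin\theta$, for all $\theta\in[0,\pi]$. By compactness, we can choose the parameters so that $s\mapsto\Theta/\sin\theta$ is a submersion at $0$ for all these $\theta$. Its image then contains a fixed ball. As $\operatorname{Ad}(\exp i\theta x)$ is bounded, this proves (b) for every $\mathcal Y\supset\mathcal Y_0$. Local uniformity follows by conjugating with elements near $e$.

**Step 3:** By Zorn's Lemma, there is a maximal connected open set $\mathcal Y\supset\mathcal Y_0$ in which all loops are factorizable. On the contractible loops in $\mathcal Y$, the map $\operatorname{cen}$ is a submersion, because $\operatorname{cen}(\ell\cdot b)=\operatorname{cen}(\ell)\cdot b$ for constant $b$. By Lemma 2.5 and maximality, their centers lie in $\mathcal Y$.

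Now let $\ell=p\circ g$ be any loop in $\mathcal Y$. Write the reversed loop as $\ell(1)\cdot m$, and insert it at $t_0=1$. The disc $g\,(m\circ\mu)\,m(\mu(0))^{-1}$ has the same value at $0$ as $g$, and its boundary projects to a contractible loop in $\mathcal Y$. So $g(0)\in\Xi$. Composing $g$ with automorphisms of $\mathbb D$ proves (a).

**Step 4:** Filling in discs gives a deformation retraction of the loop space of $\mathcal Y$ onto the constant loops. Hence $\pi_1(\mathcal Y)$ and $\pi_2(\mathcal Y)$ are trivial, and $\pi_1(G_{\mathbb R})\to\pi_1(\Xi)$ is bijective. This proves the first part of (c).

Let $x(t)$ be a loop in $\Omega$ and let $\theta$ be a small constant. The loop $\exp(2i\theta x(t))$ is factorized by a disc $g$ close to $e$, which lies in $\Xi$ by (a). On $\mathbb T$, it differs from $\exp(i\theta x(t))$ by a loop in $G_{\mathbb R}$ close to $e$. Thus $\exp(i\theta x(t))$ is contractible in $\Xi$, and the lift $\varepsilon$ exists. ∎

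**Lemma 2.7.** *The function $\phi:=-\log\delta$ is psh on $\Xi$, and its sublevel sets are compact modulo $G_{\mathbb R}$. Moreover, $\Xi$ is Stein and $\Xi\neq G_{\mathbb C}$.*

*Proof.* Let $g$ be a disc in $\Xi$ and let $Q$ be a polynomial with $|e^Q|\le\delta\circ g$ on $\mathbb T$. Apply Proposition 2.6(a) to the discs $g\exp(e^QZ)$ with $Z\in B_1$. This gives the same inequality on $\mathbb D$, so $\phi$ is psh. Adding a strictly psh exhaustion of $G_{\mathbb C}$ shows that $\Xi$ is Stein.

Let $\mathfrak t\subset\mathfrak k$ be maximal abelian. By Mostow's decomposition [Mos55], we have $G_{\mathbb C}=G_{\mathbb R}\exp(i\mathfrak t)G_u$. It therefore suffices to show, for fixed $r>0$ and all large $T\in\mathfrak t$, that $p(\exp(iT)\exp B_r)$ contains a non-factorizable loop.

Since $\mathfrak t$ acts faithfully on $\mathfrak p$, there is a weight vector $E\in\mathfrak p_{\mathbb C}$ with $\operatorname{Ad}(\exp iT)E=\epsilon E$, where $\epsilon\to0$ as $T\to\infty$. We take $E$ from a fixed finite set, normalized so that $H:=[E,\bar E]\in i\mathfrak t$ satisfies $[H,E]=2E$. For $b(t):=\exp(-i\epsilon\bar t\bar E)$, we obtain
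$$\operatorname{Ad}(\exp(iT)b(t))(tE)=\operatorname{Ad}(\exp iT)(tE+i\epsilon H+\epsilon^2\bar t\bar E)=\epsilon(tE+iH+\bar t\bar E)\in\mathfrak g.$$
By Lemma 2.2(a) with $f(z)=zE$, the loop $p(\exp(iT)b(t))$ is not factorizable. ∎

### 2.4 Equivariant holomorphic maps

We call a continuous invariant psh function $u$ on $\Xi$ *tame* if $|u|\le A(1+\phi)$ for some $A$. The next proof is an invariant version of an argument of Hirschowitz [Hi75].

**Proposition 2.8.** *There is a tame function $\psi$ with a local minimum $g_0$ near which $\psi$ is smooth and strictly psh.*

*Proof.* We use two constructions. First, let $v$ be continuous, invariant and psh near $\{\phi\le c+2\}$. For large $A$, the function $\max(v,A(\phi-c-1))$, continued by $A(\phi-c-1)$, is tame and equals $v$ on $\{\phi\le c\}$.

Second, let $u$ be tame, let $r:=e^{-c-3}$, and let $0\le\chi\in C_c^\infty(\exp B_r)$. Then $u_\chi(g):=\int u(gb)\chi(b)\,db$ is smooth, invariant and psh on $\{\phi<c+3\}$.

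Fix a large $c$, and view $0\ne X\in\mathfrak g_{\mathbb C}$ as a right invariant holomorphic vector field. Let $N_X$ be the set of points of $\{\phi<c\}$ at which $Xu=0$ for all tame $u$ that are smooth on $\{\phi<c\}$. We claim that $N_X$ is empty.

If $g\in N_X$, then $Xu_\chi(g)=0$ for all tame $u$ and all $\chi$. So $Xu=0$ on $g\exp B_r$ in the sense of distributions. Thus $N_X$ is open and closed in $\{\phi<c\}$, and $\phi$ is locally constant along the curves $\zeta\mapsto\exp(\zeta X)g$ in $N_X$. Consequently, these curves stay in $N_X$ for all $\zeta\in\mathbb C$.

Let $R(g)$ be the largest radius such that $\exp(\zeta X)g\in\Xi$ for $|\zeta|<R(g)$. As in Lemma 2.7, $-\log R$ is psh. It equals $-\infty$ on the open set $N_X$, hence on all of $\Xi$. So the Lie algebra of the left stabilizer of $\Xi$ contains $\mathfrak g+\mathbb CX$. As the $\mathfrak g$-module $\mathfrak g_{\mathbb C}/\mathfrak g$ is simple, we get $\Xi=G_{\mathbb C}$. This contradiction proves the claim.

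By compactness modulo $G_{\mathbb R}$, some finite sum $\sum_je^{u_j}$ of exponentials of such functions is strictly psh on $\{\phi\le c-1\}$. Choose $\chi$ and $\epsilon>0$ so that $v:=\phi_\chi+\epsilon\sum_je^{u_j}$ satisfies $|v-\phi|<1$ there. As $c$ is large, $v$ has a local minimum in $\{\phi<c-3\}$. Apply the first construction with $c-3$ in place of $c$. ∎

**Theorem 2.9.** *For every non-zero unitary representation $(U,\mathcal H)$ of $G$, there are a non-zero holomorphic map $\Phi:\tilde\Xi\to\mathcal H$ and $m\in\mathbb N$ such that $\Phi(ug)=U(u)\Phi(g)$ for $u\in G$, and such that $\delta^m\|\Phi\|$ is bounded over bounded subsets of $G_{\mathbb C}$.*

*Proof.* The manifold $\tilde\Xi$ is Stein and carries an invariant holomorphic volume form. Lift $\psi$ and $g_0$, and normalize $\psi(g_0)=0$. In the chart $X\mapsto\exp(X)g_0$, we have
$$\psi=2\operatorname{Re}P(X)+H(X)+O(|X|^3),$$
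where $P$ is a complex quadratic form and $H$ is a positive definite hermitian form. Invariance gives $2\operatorname{Re}P=-H$ on $\mathfrak g$.

Choose small $r,\gamma>0$ with $\psi-2\operatorname{Re}P\ge\gamma|X|^2$ on $B_{4r}$. Let $\chi\in C_c^\infty(B_{4r})$ equal $1$ on $B_{3r}$. By Theorem A.2, there are holomorphic functions $F_k=\chi e^{kP}-w_k$ on $\tilde\Xi$ with
$$\int|w_k|^2e^{-k\psi}\le Ce^{-9\gamma r^2k}.$$
Apply the mean value inequality on balls of radius a small multiple of $\delta(g)$ around the points $ug$, and integrate over $u\in G$. Since $\psi$ is tame, $\int_G|F_k(ug)|^2\,du$ is bounded by a constant times a power of $\delta(g)^{-1}$, over bounded subsets of $G_{\mathbb C}$. For $0\neq v\in\mathcal H$, the map
$$\Phi_k(g):=\int_GF_k(ug)^2\,U(u)^{-1}v\,du$$
is therefore holomorphic and equivariant, with the required growth.

It remains to show that some $\Phi_k$ is non-zero. The functions $F_k-e^{kP}$ on $B_{3r}$ and $F_k$ outside $\overline{B_r}$ are holomorphic, and their weighted square norms are $O(e^{-\gamma r^2k})$. Use the mean value inequality on balls around $Gg_0$ of a fixed small radius, on which $\psi<\gamma r^2/2$. It shows that $u\mapsto F_k(ug_0)$ differs from $\mathbf 1_{\mathfrak g\cap B_{2r}}e^{kP}$ by an exponentially small error in $L^2(G)$.

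The Gaussian integrals $\int_{\mathfrak g}e^{2kP}$ and $\int_{\mathfrak g}|e^{2kP}|$ are non-zero multiples of $k^{-\dim\mathfrak g/2}$. Hence $\Phi_k(g_0)/\int_{\mathfrak g}e^{2kP}\to v$. ∎

## 3 Wedge regions

For a unitary representation $U$ and $S\subset\pm\mathcal O_h$, put
$$\mathcal D_S(U):=\Big\{\xi\in\bigcap_{x\in S}\mathcal D(e^{\pi i\partial U(x)}):\ \sup_{x\in S}\|e^{\pi i\partial U(x)}\xi\|<\infty\Big\}.$$
For $\xi\in\mathcal D_S(U)$, the vectors $e^{z\partial U(x)}\xi$ are bounded for $z\in\overline{\mathcal S_\pi}$ and $x\in S$. If $U$ is antiunitary and $C\subset G$, then
$$\mathtt V_C:=\bigcap_{a\in C}U(a)^{-1}\mathtt V\ \subset\ \mathcal D_{\operatorname{Ad}(C)^{-1}h}(U).$$

**Lemma 3.1.** *Let $S\subset\mathcal O_h$ be a neighborhood of $x$.*

(a) *$x$ is an interior point of the convex cone generated by $S$.*

(b) *If $\xi\in\mathcal D_S(U)$ and $O\subset G$ is open and non-empty, then $U(O)\xi$ and $U(G)\xi$ have the same closed complex span.*

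*Proof.* (a) Let $\lambda\in\mathfrak g^*$ be non-negative on $S$, with $\lambda(x)=0$. Expand $\lambda(e^{\operatorname{ad}Z_1}e^{\operatorname{ad}Z_{-1}}x)$ for small $Z_{\pm1}\in\mathfrak g_{\pm1}(x)$. The first order terms show that $\lambda$ vanishes on $\mathfrak g_{\pm1}(x)$. The second order terms then show that it vanishes on $[\mathfrak g_1(x),\mathfrak g_{-1}(x)]=\mathfrak g_0(x)$. So $\lambda=0$.

(b) For $x'\in S$, the function $t\mapsto\langle v,U(g\exp tx')\xi\rangle$ is the boundary value of a holomorphic function on $\mathcal S_\pi$. So the interior of the zero set of $\langle v,U(\cdot)\xi\rangle$ is right invariant under all the groups $\exp(\mathbb Rx')$. These generate $G$. ∎

### 3.1 The construction of nets

We pass from holomorphic maps to nets by taking boundary values, as in [FNO23, BN25].

**Proposition 3.2.** *If $\Omega_W$ is unobstructed, then $W$ is a wedge region for every antiunitary representation.*

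*Proof.* Let $\mathtt E$ be the real space of distribution vectors $\eta$ with $U(\chi)\eta\in\mathtt V$ for all $\chi\in C_c^\infty(W^G,\mathbb R)$.

**Step 1:** We show that $\mathtt E\neq\{0\}$ if $\mathcal H\ne\{0\}$. With $\Phi$ from Theorem 2.9, put
$$\Psi(z,a):=\Phi\big(a\,\varepsilon(z,\operatorname{Ad}(a)^{-1}h)\big),\qquad z\in\mathcal S_\pi,\ a\in W^G.$$
The argument of $\Phi$ is a lift of $\exp(zh)a$. Hence, for $t\in\mathbb R$ and $X\in\mathfrak g$,
$$\Psi(z+t,a)=U(\exp th)\Psi(z,a)=\Psi(z,\exp(th)a),\qquad X\Psi=\mathrm dU(e^{z\operatorname{ad}h}X)\Psi,\tag{3}$$
where $X$ acts on $a$ as a right invariant vector field.

For $\chi\in C_c^\infty(W^G)$, the function $\Psi_\chi(z):=\int\chi(a)\Psi(z,a)\,da$ is $O((\sin\operatorname{Im}z)^{-m})$ by Proposition 2.6(b). By (3), its $z$-derivatives are of the same form, with $\chi$ replaced by its derivatives. They obey the same estimate, so $\Psi_\chi$ extends continuously to the closed strip. Its boundary values satisfy $\Delta^{1/2}\Psi_\chi(0)=\Psi_\chi(\pi i)$.

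Thus $\beta(\chi):=\Psi_\chi(0)$ and $\beta'(\chi):=J\Psi_{\bar\chi}(\pi i)$ are $\mathcal H$-valued distributions on $W^G$. By (3) and $e^{\pi i\operatorname{ad}h}=\tau$, both are weak solutions of $X\beta=\mathrm dU(X)\beta$. For a smooth vector $v$, the distribution $a\mapsto\langle U(a)v,\beta(a)\rangle$ is therefore constant on the connected set $W^G$. The same holds for $\beta'$. So there are distribution vectors $\eta,\eta'$ with $\beta(\chi)=U(\chi)\eta$ and $\beta'(\chi)=U(\chi)\eta'$.

For real $\chi$, we have $J\Delta^{1/2}U(\chi)\eta=U(\chi)\eta'$. Hence $\eta+\eta'$ and $i(\eta-\eta')$ lie in $\mathtt E$. If $\eta=0$, then $\Psi=0$, so $\Phi$ vanishes on a $G$-orbit. The orbit is totally real of maximal dimension, so this would give $\Phi=0$.

**Step 2:** Let $\mathsf H(\mathcal O)$ be the closed real span of $U(C_c^\infty(q^{-1}\mathcal O,\mathbb R))\mathtt E$. Then (Iso) and (Cov) hold, and $\mathsf H(W)\subset\mathtt V$.

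If $\chi$ is real with small support near $e$ and $\eta\in\mathtt E$, then $U(\chi)\eta\in\mathtt V_C$ for a set $C$ with interior points. By Lemma 3.1(b) and a partition of unity, all $\mathsf H(\mathcal O)$ with $\mathcal O\ne\emptyset$ have the same closed complex span $\mathcal H_0$. This space is $G$-invariant. It is $J$-invariant because $J=\Delta^{1/2}$ on $\mathsf H(W)$.

Step 1, applied to $\mathcal H_0^\perp$, gives $\mathcal H_0=\mathcal H$, which is (RS). Now (BW) follows from Theorem A.5(a). ∎

### 3.2 The obstruction

Let $S'$ and $S''$ be compact subsets of $\mathcal O_h$, and let $N$ be an identity neighborhood with $\operatorname{Ad}(N)^{-1}S'\subset S''$. The space
$$\mathcal D:=\operatorname{span}U(C_c^\infty(N))\mathcal D_{S''}(U)$$
is $\mathrm dU(\mathfrak g)$-invariant and contained in $\mathcal D_{S'}(U)$. Let $\xi\in\mathcal D$, $x\in S'$ and $z\in\mathcal S_\pi$. Pairing with smooth vectors and continuing from real $z$, we see that $e^{z\partial U(x)}\xi$ is smooth and
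$$\mathrm dU(e^{z\operatorname{ad}x}X)\,e^{z\partial U(x)}\xi=e^{z\partial U(x)}\,\mathrm dU(X)\xi\qquad(X\in\mathfrak g_{\mathbb C}).\tag{4}$$

**Lemma 3.3.** *Let $x$ be an interior point of $S'$ and let $0<\theta<\pi$. There is $\rho>0$ such that every $\xi\in\mathcal D$ satisfies*
$$\|e^{i\theta\partial U(x)}\mathrm dU(X)^k\xi\|\le C_\xi\,k!\,(|X|/\rho)^k\qquad(X\in\mathfrak g_{\mathbb C},\ k\in\mathbb N).$$
*The constants are locally uniform in $(\theta,x)$.*

*Proof.* By Lemma 3.1(a), we have $x=\sum_{j=1}^rc_jx_j$ with $c_j>0$, where the $x_j$ are interior points of $S'$ which span $\mathfrak g$. Let $\gamma(z):=\exp(z_1x_1)\cdots\exp(z_rx_r)$. Choose a holomorphic local section $s$ of $\gamma$ which is real on real points and satisfies $s(e)=0$ and $\mathrm ds(x)=(c_j)$.

For $t_0\in\mathbb R$ and small $t\in\mathbb R^r$, consider $F(t_0,t):=U(\exp(t_0x)\gamma(t))\xi$. It has a bounded holomorphic extension to $\mathcal S_\pi$ in each variable separately. Map small upper half discs conformally onto strips and apply Theorem A.3. Then $F$ extends boundedly to the set where $0<\operatorname{Im}z_0<\theta$ and the other $z_j$ lie in a small upper half disc.

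For small real $X$ and small $\zeta$ with $\operatorname{Im}\zeta>0$, the coordinates of $s(\exp(\zeta x)\exp X)$ have positive imaginary parts. Comparing boundary values, we obtain
$$F\big(z_0,s(\exp(\zeta x)\exp X)\big)=e^{(z_0+\zeta)\partial U(x)}U(\exp X)\xi.$$
Fix $\zeta=i\epsilon$ and $z_0=i(\theta-\epsilon)$. The left hand side is then bounded and holomorphic for $X$ in a complex ball, and Cauchy's estimates give the claim. All choices are stable under small changes of $\theta$ and under conjugation by elements near $e$. ∎

The next proof uses the wandering subspace of a shift, as in [He64].

**Proposition 3.4.** *Let $\Omega\subset\mathcal O_h$ be open and connected. Let $U\neq0$ be a separable unitary representation without non-zero fixed vectors. If $\mathcal D_S(U)$ and $\mathcal D_{-S}(U)$ are dense for all compact $S\subset\Omega$, then $\Omega$ is unobstructed.*

*Proof.* Suppose that $f\ne0$ solves (1), and put $X(t):=e^{i\theta(t)\operatorname{ad}x(t)}f(t)\in\mathfrak g$. The functions $\operatorname{tr}(\operatorname{ad}f)^k$ are holomorphic, real on $\mathbb T$ and zero at $0$, so they vanish. Hence $X(t)$ is nilpotent. It is non-zero almost everywhere.

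Choose $S'\subset S''\subset\Omega$ as above, with $x(\mathbb T)$ in the interior of $S'$, and put $A(t):=e^{i\theta(t)\partial U(x(t))}$. Let $\mathcal M\subset L^2(\mathbb T,\mathcal H)$ be the closed span of the functions $t^jA(t)\xi$, where $j\ge0$ and $\xi\in\mathcal D$.

For $\eta\in\mathcal D_{-S'}(U)$, the bounded function $A(t)^{-1}\eta$ is orthogonal to $t\mathcal M$. Its scalar product with $A(t)\xi$ is $\langle\eta,\xi\rangle$, which does not always vanish. Therefore $\mathcal M\ne t\mathcal M$.

Let $R_s$ be the unitary operator of multiplication by $U(\exp sX(t))$. By (4) and Lemma 3.3, for all small $s$ and all $\xi\in\mathcal D$,
$$(R_s-1)A\xi=\sum_{k\ge1}\frac{s^k}{k!}\,A\,\mathrm dU(f)^k\xi.$$
This lies in $t\mathcal M$ because $f(0)=0$. So $R_s$ preserves $\mathcal M$ and $t\mathcal M$, and it acts trivially on $\mathcal M\ominus t\mathcal M$.

Let $F\neq0$ belong to this space. For almost all $t$, the vector $F(t)$ is fixed by $\exp(\mathbb RX(t))$. By Theorem A.4(b), it is fixed by $G$, so $F=0$. This is a contradiction. ∎

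The hypothesis on $-S$ is supplied by tensor powers.

**Lemma 3.5.** *Let $U$ be a finite sum of non-trivial irreducible unitary representations, with $C_U=\{0\}$ and $U(Z(G))$ finite. Then there are $r,n\in\mathbb N$ such that $\Pi:=(U^{\oplus r})^{\otimes n}$ and its conjugate $\bar\Pi$ have a common non-zero subrepresentation without fixed vectors.*

*Proof.* We pass to a quotient $G_1$ of $G$ with finite center, and let $K\subset G_1$ be maximal compact. For $K$-finite $v$, put $m_v(X):=-i\langle v,\mathrm dU(X)v\rangle$. The dual of the convex cone generated by these functionals is $C_U=\{0\}$, so this cone is $\mathfrak g^*$. We can thus choose $v_1,\dots,v_r$ such that $\sum\|v_j\|^2=1$ and such that the $m_{v_j}$ span $\mathfrak g^*$ and have sum zero.

Let $c(g):=\sum_j\langle v_j,U(g)v_j\rangle$. Then
$$c(\exp X)=1-\tfrac12\sum_j\|\mathrm dU(X)v_j\|^2+O(|X|^3),$$
and the quadratic form is positive definite. By Theorem A.4(a), $c$ vanishes at infinity and lies in some $L^p$. So the subgroup $Z_1:=\{|c|=1\}$ is compact and discrete, hence finite.

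If $|Z_1|$ divides $n$, then $c^n$ is $Z_1$-invariant. Laplace's method now gives $\int_{G_1}c^{2n}\ne0$ for large such $n$. In other words, $c^n$ and $\bar c^{\,n}$ are not orthogonal in $L^2(G_1)$.

As $c^n$ is a square integrable matrix coefficient of $\Pi$, its right translates span a representation contained in $\Pi$. Likewise, those of $\bar c^{\,n}$ span one contained in $\bar\Pi$. These two subrepresentations of $L^2(G_1)$ are not orthogonal, hence not disjoint. ∎

### 3.3 The classification

We can now prove our main result.

**Theorem 3.6.** (Wedge Region Theorem) *Let $W\subset G/L$ be non-empty, open and $\exp(\mathbb Rh)$-invariant, with $W^G$ connected. The following are equivalent:*

(a) *$\Omega_W$ is unobstructed.*

(b) *$W$ is a wedge region for every antiunitary representation.*

(c) *In every antiunitary representation, $\mathtt V_C$ is standard for all non-empty compact $C\subset W^G$.*

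(d) *There is an irreducible antiunitary representation with $C_U=\{0\}$ and $U(Z(G))$ finite in which $\mathtt V_C\ne\{0\}$ for all compact $C\subset W^G$.*

*Proof.* (a) ⇒ (b) is Proposition 3.2.

(b) ⇒ (c): Choose an open identity neighborhood $N$ with $CN\subset W^G$. Then $\mathtt V_C$ contains the cyclic subspace $\mathsf H(q(N))$ and is contained in a translate of $\mathtt V$.

(c) ⇒ (d): Take an irreducible antiunitary representation containing a spherical unitary principal series representation of $\operatorname{Ad}(G)$. The latter is self-conjugate, so its positive cone is trivial.

(d) ⇒ (a): Let $C'\subset W^G$ be a compact neighborhood of $C$, and let $0\neq\xi\in\mathtt V_{C'}$. The closed span of $U(G)\xi$ is generated by a vector of $\mathtt V$, on which $J=\Delta^{1/2}$. So it is $J$-invariant, hence equal to $\mathcal H$. As $U(g)\xi\in\mathtt V_C$ for $g$ near $e$, Lemma 3.1(b) shows that $\mathtt V_C$ is cyclic. Thus $\mathcal D_S(U)$ is dense for all compact $S\subset\Omega_W$.

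This density passes to finite sums, tensor products and subrepresentations. For a conjugate representation, it holds with $-S$ in place of $S$. The restriction $U|_G$ is a sum of at most two non-trivial irreducible representations. So the subrepresentation from Lemma 3.5 satisfies the hypotheses of Proposition 3.4. ∎

**Corollary 3.7.** *Suppose that $\mathfrak g$ is not hermitian.*

(a) *If $W$ is a wedge region for one non-trivial irreducible antiunitary representation, then it is one for all antiunitary representations.*

(b) *If $L$ is connected, then $G/L$ contains a connected wedge region for such a representation if and only if $\mathcal O_h$ contains a non-empty unobstructed $\operatorname{Ad}(L)$-invariant set.*

*Proof.* Here $Z(G)$ is finite and $\mathfrak g$ contains no non-zero pointed invariant cone [Vi80]. So every non-trivial irreducible representation is allowed in (d), and the argument for (b) ⇒ (c) applies to each representation separately. This proves (a).

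For (b), note that $\Omega_W$ is $\operatorname{Ad}(L)$-invariant. Conversely, given $\Omega$, take a connected component of $\{a\in G:\operatorname{Ad}(a)^{-1}h\in\Omega\}$ as $W^G$. ∎

**Remark 3.8.** The condition $C_U=\{0\}$ cannot be dropped. An interval in the circle is a wedge region for the positive energy representations of $\mathrm{PSL}_2(\mathbb R)$, but not for the negative energy ones. For an individual representation with $C_U\neq\{0\}$, our criterion is thus only sufficient.

### 3.4 The Lorentz groups

Let $\mathfrak g=\mathfrak{so}_{1,d}(\mathbb R)$ with $d\ge3$. We identify $x\in\mathcal O_h$ with the pair $(a,b)$ of distinct points of $\mathbb S^{d-1}$ for which $(1,a)$ and $(1,b)$ are eigenvectors with eigenvalues $1$ and $-1$. With the Minkowski form $[\cdot,\cdot]$, the wedge of $x$ in de Sitter space is
$$W_x:=\{m\in\mathrm{dS}^d:[m,(1,a)]<0<[m,(1,b)]\}.$$

**Theorem 3.9.** *The set $\Omega_W$ is unobstructed if and only if the wedges $W_x$, $x\in\Omega_W$, have a common point $m$. Equivalently, $W^G.m\subset W_h$.*

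*Proof.* Fix a non-trivial irreducible antiunitary representation $U$ which is trivial on $Z(G)$. Then $\mathtt V_x:=U(g)\mathtt V$ only depends on $x=\operatorname{Ad}(g)h$.

Suppose that $W^G.m\subset W_h$. By [FNO23], there is a net on $\mathrm{dS}^d$ with wedge region $W_h$. Each $\mathtt V_C$ contains the subspace assigned to a small neighborhood of $m$, so Theorem 3.6(d) holds.

Conversely, let $\Omega_W$ be unobstructed and let $S\subset\Omega_W$ be compact and connected. Then $\mathtt K:=\bigcap_{x\in S}\mathtt V_x$ is cyclic. Consider the closed set $\hat S:=\{x\in\mathcal O_h:\mathtt K\subset\mathtt V_x\}$.

**Step 1:** $\hat S$ is compact. Otherwise, there are $x_k\in\hat S$ with $|x_k|\to\infty$ and $x_k/|x_k|\to x_\infty\neq0$. For $\xi\in\mathtt K$, we have $\|e^{\pi i\partial U(x_k)}\xi\|=\|\xi\|$. By weak convergence of spectral measures, the spectral measure of $i\partial U(x_\infty)$ in $\xi$ is supported in $(-\infty,0]$. As $\mathtt K$ is cyclic, $x_\infty\in C_U=\{0\}$, a contradiction.

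**Step 2:** There is $\epsilon>0$ such that, if $(a,b),(a',b')\in\hat S$ are $\epsilon$-close in each coordinate, then $(a,b')\in\hat S$. The groups $\exp\mathfrak g_{\pm1}(x)$ fix one coordinate of $x$ and act by translations in the stereographic chart with this coordinate at infinity. By Step 1, it therefore suffices to show
$$U(\exp Z_1)\mathtt V\cap U(\exp Z_{-1})\mathtt V\subset\mathtt V\quad\text{for small }Z_{\pm1}\in\mathfrak g_{\pm1}(h).\tag{5}$$
We argue as in the proof of additivity in [FJ96]. Let $\mathtt V'=J\mathtt V$ be the symplectic complement. By Theorem 3.6(c), $\mathtt N:=\bigcap_{g\in N}U(g)\mathtt V'$ is cyclic for some identity neighborhood $N$. Suppose that $\exp([0,1]Z_{\pm1})\subset N$. Then
$$U(\exp th)\mathtt N\subset U(\exp Z_{\pm1})\mathtt V'\quad\text{for }\pm t\ge0.$$
By Theorem A.5(a), the spaces on the left generate $\mathtt V'$. Taking symplectic complements gives (5).

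Let $S_1$ be the compact set of points joined to $S$ by $\epsilon$-chains in $\hat S$. For a chain $(a_i,b_i)$ in $S_1$, induction on $|i-j|$ gives $(a_i,b_j)\in S_1$. Hence $S_1=A\times B$, with $A\cap B=\emptyset$.

**Step 3:** Let $Z\in\mathfrak g_{\pm1}(h)$ and $s,s'>0$. Then $U(\exp sZ)\mathtt V\cap U(\exp(-s'Z))\mathtt V\subset\mathtt V$. Indeed, the spectral subspaces of $i\partial U(Z)$ for $[0,\infty)$ and $(-\infty,0)$ reduce $\Delta$ and $J$. On each of them, one of the two translates lies in $\mathtt V$ by Theorem A.5(b).

Therefore $A$ is convex in the stereographic chart with any point of $B$ at infinity, and vice versa.

**Step 4:** Suppose that the convex hulls of $A$ and $B$ in $\mathbb R^d$ meet. They meet in the open unit ball, and after a Lorentz transformation they meet in $0$. So $(1,0)$ is a positive combination of vectors $(1,a_i)$ with $a_i\in A$.

In the chart with $b$ at infinity, one forms convex combinations by taking positive combinations of null vectors and subtracting the multiple of $(1,b)$ which makes the result null. Since $(1,0)-\frac12(1,b)=\frac12(1,-b)$, we get $-B\subset A$. By symmetry, $A=-B$.

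Hence $A$ contains no antipodal points. Using the chart with $-a$ at infinity, we see that $A$ contains the shortest arc from $a$ to each of its other points. This contradicts $0\in\operatorname{conv}(A)$.

So some $m_S$ satisfies $[m_S,(1,a)]<0<[m_S,(1,b)]$ on $S$. Exhaust $\Omega_W$ by such sets $S$, and let $m$ be a limit point of the normalized vectors $m_S$. It satisfies the weak inequalities on the open set $\Omega_W$. This forces $m$ to be spacelike and the inequalities to be strict. ∎

### 3.5 New wedge regions in higher rank

Let $\mathfrak g=\mathfrak{sl}_n(\mathbb R)$, and let $\mathcal O_h$ consist of the elements $\Pi_{\ell,P}-\frac1n\mathbf 1$, where $\Pi_{\ell,P}$ is the projection onto a line $\ell$ along a hyperplane $P$. The associated non-compactly causal symmetric space is the space of Lorentzian quadratic forms of fixed determinant. The forms in the wedge of $(\ell,P)$ are positive on $\ell$ and negative on $P$.

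**Theorem 3.10.** *Let $n=m+1$, where $m\ge128$ is a power of $2$. There is an unobstructed set $\Omega\subset\mathcal O_h$ containing $2m$ pairs $(\ell,P)$ whose wedges have no common point. In particular, there is a wedge region in $G$ for all antiunitary representations which is not contained in any pullback of the wedge of the symmetric space.*

*Proof.* Let $T$ be the symmetric orthogonal Walsh–Hadamard matrix of size $m$. Its entries are $\pm m^{-1/2}$, so interpolation gives $\|Tv\|_4\le m^{-1/4}\|v\|_{4/3}$. Put $r:=1.05$, so that $9r^4<\sqrt m$. Let $\Omega$ consist of the pairs
$$\ell=\mathbb R(1,v),\qquad P=\{(\langle u,Tw\rangle,w):w\in\mathbb R^m\},\qquad\|v\|_{4/3}<r,\quad\|u\|_{4/3}<r.$$
They are transversal because $|\langle u,Tv\rangle|<1$.

Consider the $2m$ pairs with $u=v=\pm e_j$. For these, $(1,\pm e_j)\in\ell$ and $(1,\pm Te_j)\in P$. Every quadratic form $Q$ satisfies $\sum_{j,\pm}Q(1,\pm e_j)=\sum_{j,\pm}Q(1,\pm Te_j)$. So the wedges of these pairs have no common point.

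Suppose that a loop $\exp(2i\theta(t)x(t))$ with $x(t)\in\Omega$ is not factorizable. Replace $t$ by $t^2$, and repeat the proof of Lemma 2.2(a) in $\mathbb C^n$. We obtain a non-zero disc $f$ with $f(0)=0$ and $e^{i\theta x}f\in\mathbb R^n$ on $\mathbb T$.

Let $\omega$ be a scalar disc with $\operatorname{Im}\omega=\theta$ on $\mathbb T$, and put $O:=e^\omega$. Then $\nu:=\operatorname{Im}O$ and $\mu:=-\operatorname{Im}O^{-1}$ are positive and harmonic. Define real vector functions $a,b$ on $\overline{\mathbb D}$ by
$$e^{-\omega/n}f=O^{-1}a+b.$$
Then $a(0)=b(0)=0$, and on $\mathbb T$ we have $a\in\ell$ and $b\in P$. The functions $\mu a$ and $\nu b$ are harmonic. For a smooth function $F$ on $\mathbb R^n$, it follows that
$$\nabla^2(\mu F(a))=\mu\sum_{j=1}^2F''(a)(\partial_ja,\partial_ja),$$
and likewise for $\nu$ and $b$. Moreover, $\bar\partial a=-O\,\bar\partial b$ and $\nu=|O|^2\mu$ imply
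$$\mu\sum_j\partial_ja\otimes\partial_ja=\nu\sum_j\partial_jb\otimes\partial_jb.$$
Hence $\mu F_1(a)-\nu F_2(b)$ is subharmonic whenever every Hessian of $F_1$ dominates every Hessian of $F_2$. As in the theory of martingale type and cotype [Pi75], such functions come from uniform convexity and smoothness. Take
$$F_1(s,v):=r^{-2}\|v\|_{4/3}^2-s^2,\qquad F_2(s,w):=r^2\|Tw\|_4^2-s^2.$$
By [BCL94], the Hessian of $\|\cdot\|_p^2$ is at least $2(p-1)\|\cdot\|_p^2$ for $1<p\le2$, and at most this for $p\ge2$. Since $6r^2m^{-1/2}\le\frac23r^{-2}$, the domination holds for all mollifications of $F_1$ and $F_2$. In the limit, the mean value inequality gives
$$\int_{\mathbb T}\big(\mu F_1(a)-\nu F_2(b)\big)\,dt\ge0.$$
But $F_1<0$ on $\ell\setminus\{0\}$ and $F_2>0$ on $P\setminus\{0\}$. So $a=b=0$ on $\mathbb T$, which contradicts $f\ne0$.

Thus $\Omega$ is unobstructed. The last assertion follows from Corollary 3.7(b) and its proof, with $L=\{e\}$. ∎

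## Appendix A. Results from analysis and representation theory

**Theorem A.1.** (Birkhoff factorization, [PS86, Ch. 8]) *Every loop in $G_{\mathbb C}$ has the form $g_-^{-1}\lambda g_+$, where $g_+$ and $\bar g_-$ are boundary values of discs and $\lambda$ is a homomorphism from $\mathbb T$ to a maximal torus. The loops with trivial $\lambda$ form a dense open set, whose complement is locally the zero set of a holomorphic function. On this set, the factors normalized by $g_+(0)=e$ depend smoothly on the loop.*

**Theorem A.2.** ([De82, Thm. 5.1]) *Let $X$ be a Stein manifold, with the measure defined by a nowhere vanishing holomorphic volume form. Let $\psi$ be continuous and psh. Let $v$ be a smooth compactly supported $\bar\partial$-closed $(0,1)$-form, near whose support $\psi$ is smooth and strictly psh. Then $v=\bar\partial w$ with $\int|w|^2e^{-\psi}\le\int|v|^2_{i\partial\bar\partial\psi}\,e^{-\psi}$.*

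**Theorem A.3.** (Malgrange–Zerner, see [Ep66]) *Let $F:\mathbb R^r\to\mathcal H$ be continuous. Suppose that, in each variable separately, $F$ extends holomorphically to $0<\operatorname{Im}z_j<1$ with a uniform bound. Then $F$ is the continuous boundary value of a holomorphic function on $\{\operatorname{Im}z_j>0,\ \sum_j\operatorname{Im}z_j<1\}$ with the same bound.*

**Theorem A.4.** *Let $G_1$ be a connected non-compact simple Lie group.*

(a) ([Co79, HM79]) *If $Z(G_1)$ is finite, then the $K$-finite matrix coefficients of a non-trivial irreducible unitary representation vanish at infinity and lie in $L^p(G_1)$ for some $p<\infty$.*

(b) ([Mo80]) *In a unitary representation, a vector fixed by $\exp(\mathbb RX)$, with $X\ne0$ nilpotent, is fixed by $G_1$.*

**Theorem A.5.**

(a) ([Lo08]) *A closed cyclic real subspace of a standard subspace which is invariant under its modular group is the whole standard subspace.*

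(b) (Borchers–Wiesbrock, see [Ne19]) *Let $[h,Z]=\pm Z$. In an antiunitary representation of the group generated by $\exp(\mathbb Rh)$, $\exp(\mathbb RZ)$ and $\tau$, the condition $\mp i\partial U(Z)\ge0$ implies $U(\exp Z)\mathtt V\subset\mathtt V$.*
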